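\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\def\kkk{\null\hfill $\Box$\smallskip}
\def\EE{{\bf E}}
\def\KK{{\bf K}}
\def\MM{{\bf M}}
\def\WW{{\bf W}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\proof}{{\noindent\bf Proof:{\ \ }}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{On X-raying almost smooth convex bodies and convex bodies of constant width by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Short elementary proofs are given for the theorems of Bezdek and Kiss on X-ray numbers. We show that an almost smooth convex body of dimension $d\ge 3$ has X-ray number $d$, and that convex bodies of constant width of dimensions $3$, $4$, $5$ and $6$ can be X-rayed along $3$, $6$, $16$ and $26$ lines, respectively.
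\end{abstract}

\section{Introduction}

The X-ray number goes back to a definition of P.~Soltan from 1972 (see \cite{ms}). Consider a convex body $\KK\subset\EE^d$, $d\ge 2$, that is, a compact convex set with interior points. A point $p\in\KK$ is {\it X-rayed along} a line $L$ through the origin if $p+L$ meets the interior of $\KK$. The least size of a family of lines that X-rays all points of $\KK$ is the {\it X-ray number} $X(\KK)$. Of course, only boundary points need attention.

The X-ray Conjecture of Bezdek and Zamfirescu \cite{bz} asserts that $X(\KK)\le 3\cdot 2^{d-2}$. Using halflines in place of lines one obtains the illumination number $I(\KK)$, for which the Illumination Conjecture of Boltyanski and Hadwiger predicts the bound $2^d$. A line consists of two halflines, so $X(\KK)\le I(\KK)\le 2X(\KK)$. Both conjectures are known in the plane; for surveys see \cite{bkh} and \cite{ms}.

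Bezdek and Kiss \cite{bk} proved that $X(\MM)=d$ for every almost smooth convex body $\MM\subset\EE^d$, $d\ge 3$, and that a convex body of constant width in $\EE^d$ has X-ray number at most $3$, $6$, $16$, $32$ for $d=3,4,5,6$. They enclose the normals at a boundary point in a cap by the spherical Jung theorem \cite{d}, and thus reduce the problem to covering the sphere by caps. A general position argument deals with tangencies, and for $d=5,6$ the coverings are assembled from configurations of $16$ and $32$ points on $S^2$ whose covering radii are quoted numerically. Through the same reduction, with covering radii found by computer, Bondarenko, Prymak and Radchenko \cite{bpr} settled the dimensions $7\le d\le 15$ and obtained the bounds $15$ and $22$ for $d=5,6$. Schramm's estimate \cite{schr} takes care of $d\ge 16$.

The purpose of this note is to prove the theorems of Bezdek and Kiss without that reduction. For almost smooth bodies, Jung's theorem and the covering argument are replaced by one application of the Cauchy--Schwarz inequality. For bodies of constant width we keep the idea of \cite{bk} of placing the lines in two orthogonal subspaces. The new ingredient is Lemma~\ref{projection}, by which it is enough to approximate the directions of each subspace to within $\pi/6$. It settles $d=4,5,6$ together, with no general position argument, using only the diagonals of a regular hexagon and the axes of a cube. For $d=6$ this gives $26$ lines, fewer than in \cite{bk} but more than in \cite{bpr}. From convexity we assume nothing beyond the separation theorem and Carath\'eodory's theorem. The last section shows why the method stops at $d=6$.

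\section{X-raying almost smooth convex bodies}

The {\it Gauss image} of a boundary point $p$ of a convex body $\KK\subset\EE^d$ is the non-empty compact set of outer unit normals
$$\nu(p)=\{n\in S^{d-1} : n\cdot(q-p)\le 0 \text{ for all } q\in\KK\}.$$

\begin{definition}[\cite{bk}]
A convex body in $\EE^d$ is almost smooth if $n\cdot m\ge\frac{d-2}{d-1}$ whenever $n$ and $m$ lie in the Gauss image of the same boundary point.
\end{definition}

Call $p$ a {\it vertex} if $\nu(p)$ spans $\EE^d$. It is well known that there are at most countably many vertices. Indeed, for a vertex $p$ the convex cone generated by $\nu(p)$ has a rational vector $v$ in its interior, and $v$ determines $p$ as the only point of $\KK$ at which $q\mapsto v\cdot q$ is maximal.

The following criterion comes from \cite{bz}.

\begin{lemma}\label{criterion}
A boundary point $p$ of $\KK$ fails to be X-rayed along $L$ if and only if some $n\in\nu(p)$ is orthogonal to $L$.
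\end{lemma}

\proof
By the separation theorem, $p+L$ misses the interior of $\KK$ exactly when it lies in a supporting hyperplane of $\KK$ at $p$.
\kkk

Any $d-1$ lines are orthogonal to a common unit vector, and every unit vector is an outer normal at some boundary point. Hence $X(\KK)\ge d$ for all $\KK$.

\begin{theorem}\label{smooth}
Every almost smooth convex body $\MM\subset\EE^d$, $d\ge 3$, satisfies $X(\MM)=d$.
\end{theorem}

\proof
We use the axes of an orthonormal basis. The next lemma says that they can fail only in a very rigid way.

\begin{lemma}\label{rigid}
Let $e_1,\dots,e_d$ be an orthonormal basis of $\EE^d$, and let $n_1,\dots,n_d$ be unit vectors with $n_i\cdot e_i=0$ and $n_i\cdot n_j\ge\frac{d-2}{d-1}$ for all $i,j$. Then $n_1,\dots,n_d$ span $\EE^d$, and $|n_i\cdot e_k|=1/\sqrt{d-1}$ for $i\ne k$.
\end{lemma}

\proof
Put $s=n_1+\dots+n_d$ and $s_k=s\cdot e_k$. The bound on the inner products gives $\|s\|^2\ge d+d(d-2)=d(d-1)$, while the Cauchy--Schwarz inequality gives
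$$\|s\|^2=\sum_k\Big(\sum_{i\ne k}n_i\cdot e_k\Big)^2\le (d-1)\sum_k\sum_{i\ne k}(n_i\cdot e_k)^2=d(d-1).$$
So equality holds, and therefore $n_i\cdot e_k=s_k/(d-1)$ for $i\ne k$. In other words,
$$(d-1)n_i=s-s_ie_i .$$
Taking squared norms we get $(d-1)^2=d(d-1)-s_i^2$, that is, $s_i^2=d-1$ for all $i$. This yields the value of $|n_i\cdot e_k|$. It also shows that each $e_i=(s-(d-1)n_i)/s_i$ is in the span of $n_1,\dots,n_d$.
\kkk

First, fix any unit vector $e_d$. For each vertex $p$ of $\MM$ whose Gauss image contains a vector orthogonal to $e_d$, select one such vector $m_p$.

Second, take a circle of unit vectors $u$ orthogonal to $e_d$; it exists as $d\ge 3$. Each of the countably many equations $|m_p\cdot u|=1/\sqrt{d-1}$ has at most four solutions on this great circle. Let $e_1$ be a point of the circle that solves none of them, and extend $e_1,e_d$ to an orthonormal basis $e_1,\dots,e_d$.

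Finally, suppose that a boundary point $p$ is X-rayed along none of the $d$ axes. By Lemma~\ref{criterion} there are $n_i\in\nu(p)$ with $n_i\cdot e_i=0$. By Lemma~\ref{rigid} the point $p$ is a vertex, so we may take $n_d=m_p$. The same lemma then gives $|m_p\cdot e_1|=1/\sqrt{d-1}$, contrary to the choice of $e_1$. This proves Theorem~\ref{smooth}.
\kkk

\section{On X-raying convex bodies of constant width}

Suppose that $\WW\subset\EE^d$ has constant width $1$, and hence diameter $1$. Let $p$ be a boundary point and $n\in\nu(p)$. A point $q\in\WW$ on the opposite supporting hyperplane satisfies $n\cdot(p-q)=1$ and $\|p-q\|\le 1$, so $q=p-n$. Thus $p-\nu(p)\subset\WW$, so $\nu(p)$ has diameter at most $1$, which means that
\begin{equation}\label{half}
n\cdot m\ge\frac12\qquad\text{for all } n,m\in\nu(p).
\end{equation}
As in \cite{bk} and \cite{bpr}, this familiar fact (see \cite{schr}) is all that we need to know about $\WW$.

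For $d=3$, (\ref{half}) says that $\WW$ is almost smooth. So $X(\WW)=3$ and $I(\WW)\le 6$. The latter bound is due to Lassak \cite{la} and Weissbach \cite{we}; see also \cite{blnp}, where the device of fixing one axis and turning the others already appears.

For the next three dimensions we write $\EE^d=V'\oplus V''$ as an orthogonal sum of two non-zero subspaces, and we denote the components of a vector $x$ by $x'$ and $x''$. The proof of our main lemma borrows the nearest point argument commonly used for Jung's theorem.

\begin{lemma}\label{projection}
Let $V'$ and $V''$ have dimension at most $3$, and let $N\subset S^{d-1}$ be a non-empty compact set with $n\cdot m\ge\frac12$ for all $n,m\in N$. Then there is a unit vector $w\in V'$ with $w\cdot n'>\frac12\|n'\|$ for all $n\in N$, or there is a unit vector $w\in V''$ with $w\cdot n''>\frac12\|n''\|$ for all $n\in N$.
\end{lemma}

\proof
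Assume that both alternatives fail. We claim that some $x\in\conv N$ satisfies
\begin{equation}\label{claim}
4\|x'\|^2+\|x''\|^2\le 1\qquad\text{and}\qquad \|x'\|\le\frac13 .
\end{equation}
Any $x\in\conv N$ with $x'=0$ will do. If there is no such point, then $D=\conv\{n'/\|n'\| : n\in N\}$ is a compact convex subset of $V'$ that misses the origin. Its point $z$ nearest to the origin satisfies $z\cdot n'\ge\|z\|^2\|n'\|$ for all $n\in N$. As the first alternative fails for $w=z/\|z\|$, we have $\|z\|\le\frac12$.

The point $z$ lies in a face of $D$ of dimension at most $2$. By Carath\'eodory's theorem $z=\sum_{j=1}^3\mu_jn_j'/\|n_j'\|$ with $n_j\in N$, $\mu_j\ge 0$ and $\sum\mu_j=1$. Take weights $\lambda_j$ of sum $1$ proportional to $\mu_j/\|n_j'\|$, and put $x=\sum\lambda_jn_j$. Then $x'=\big(\sum\lambda_j\|n_j'\|\big)z$, so by the convexity of the square
$$4\|x'\|^2+\|x''\|^2\le\Big(\sum\lambda_j\|n_j'\|\Big)^2+\Big(\sum\lambda_j\|n_j''\|\Big)^2\le\sum\lambda_j\|n_j\|^2=1 .$$
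On the other hand, $n_i\cdot n_j\ge\frac12$ gives
$$\|x'\|^2+\|x''\|^2=\|x\|^2\ge\frac12+\frac12(\lambda_1^2+\lambda_2^2+\lambda_3^2)\ge\frac23 .$$
Subtracting, we get $3\|x'\|^2\le\frac13$, and (\ref{claim}) is proved.

Since $\frac23<\sin\frac\pi4$, (\ref{claim}) shows that $\|x'\|=\frac12\sin\alpha$ and $\|x''\|\le\cos\alpha$ for some $0\le\alpha<\frac\pi4$. By symmetry there is a $y\in\conv N$ with $\|y''\|=\frac12\sin\beta$ and $\|y'\|\le\cos\beta$ for some $0\le\beta<\frac\pi4$. The hypothesis on $N$ passes to $\conv N$ by bilinearity, so
$$\frac12\le x\cdot y\le\|x'\|\,\|y'\|+\|x''\|\,\|y''\|\le\frac12\sin(\alpha+\beta)<\frac12 ,$$
a contradiction.
\kkk

We can now treat the dimensions $4$, $5$ and $6$ at once.

\begin{theorem}\label{width}
Let $\WW\subset\EE^d$ be a convex body of constant width. Then $X(\WW)\le 6$ if $d=4$, $X(\WW)\le 16$ if $d=5$, and $X(\WW)\le 26$ if $d=6$. In particular, $X(\WW)\le 2^{d-1}$ for $d=5,6$.
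\end{theorem}

\proof
Call a family of lines through the origin of a Euclidean space a {\it net} if every unit vector makes an angle of at most $\pi/6$ with one of them. The $3$ main diagonals of a regular hexagon form a net in $\EE^2$.

In $\EE^3$ the $13$ axes of a cube, spanned by the non-zero vectors of $\{-1,0,1\}^3$, form a net. This follows by a standard summation by parts. By symmetry it is enough to consider a unit vector $(a,b,c)$ with $a\ge b\ge c\ge 0$. If its angles with $(1,0,0)$, $(1,1,0)$ and $(1,1,1)$ all exceeded $\pi/6$, then we would have
$$a<\frac{\sqrt3}{2}<\frac78,\qquad a+b<\frac{\sqrt6}{2}<\frac{10}8,\qquad a+b+c<\frac32=\frac{12}{8},$$
and so, absurdly,
$$1=(a-b)a+(b-c)(a+b)+c(a+b+c)\le\frac{7a+3b+2c}{8}\le\frac{\sqrt{62}}{8}.$$

Now split $\EE^d$ into orthogonal subspaces $V'$ and $V''$ of dimensions $2+2$, $2+3$ or $3+3$, and place the appropriate net in each. This uses $6$, $16$ or $26$ lines. Given a boundary point $p$ of $\WW$, apply Lemma~\ref{projection} to $N=\nu(p)$, as (\ref{half}) allows. Say the first alternative holds. Then for every $n\in\nu(p)$ the vector $n'$ is non-zero and makes an angle smaller than $\pi/3$ with $w$. Some line of the net in $V'$ has a direction vector $u$ within $\pi/6$ of $w$. Hence the angle between $u$ and $n'$ is acute, and $u\cdot n=u\cdot n'>0$ for every $n\in\nu(p)$. By Lemma~\ref{criterion}, $p$ is X-rayed along this line.
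\kkk

All bounds in Theorems~\ref{smooth} and~\ref{width} are at most $2^{d-1}$, so the inequality $I(\KK)\le 2X(\KK)$ gives the following.

\begin{cor}
An almost smooth convex body in $\EE^d$, $d\ge 3$, has illumination number at most $2d$. A convex body of constant width of dimension $3$, $4$, $5$ or $6$ has illumination number at most $6$, $12$, $32$ or $52$, respectively. All these bodies satisfy the X-ray Conjecture and the Illumination Conjecture.
\end{cor}

\section{Splittings with four-dimensional summands}

We close with an example, not needed above, which shows that the restriction on the dimensions in Lemma~\ref{projection} cannot be dropped. Let $e_1,\dots,e_4$ be an orthonormal basis of $\EE^4$ and put $h=\frac12(e_1+\dots+e_4)$. The eight unit vectors
$$\frac{1}{\sqrt2}(e_j,h),\qquad \frac{1}{\sqrt2}(h,e_j),\qquad 1\le j\le 4,$$
of $\EE^4\oplus\EE^4$ have pairwise inner products $\frac12$. For this set either alternative of the lemma would require a unit vector of $\EE^4$ with all four coordinates greater than $\frac12$, and there is none.

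\begin{thebibliography}{99}

\bibitem{bkh} K. Bezdek and M. A. Khan, The geometry of homothetic covering and illumination, in: {\it Discrete Geometry and Symmetry}, Springer Proc. Math. Stat. {\bf 234}, Springer, Cham, 2018, 1--30.

\bibitem{bk} K. Bezdek and Gy. Kiss, On the X-ray number of almost smooth convex bodies and of convex bodies of constant width, {\it Canad. Math. Bull.} {\bf 52} (2009), 342--348; arXiv:0903.4830.

\bibitem{blnp} K. Bezdek, Zs. L\'angi, M. Nasz\'odi and P. Papez, Ball-polyhedra, {\it Discrete Comput. Geom.} {\bf 38} (2007), 201--230.

\bibitem{bz} K. Bezdek and T. Zamfirescu, A characterization of 3-dimensional convex sets with an infinite X-ray number, in: {\it Intuitive Geometry (Szeged, 1991)}, Colloq. Math. Soc. J\'anos Bolyai {\bf 63}, North-Holland, Amsterdam, 1994, 33--38.

\bibitem{bpr} A. Bondarenko, A. Prymak and D. Radchenko, Spherical coverings and X-raying convex bodies of constant width, {\it Canad. Math. Bull.} {\bf 65} (2022), 860--866; arXiv:2011.06398.

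\bibitem{d} B. V. Dekster, The Jung theorem for spherical and hyperbolic spaces, {\it Acta Math. Hungar.} {\bf 67} (1995), 315--331.

\bibitem{la} M. Lassak, Illumination of three-dimensional convex bodies of constant width, in: {\it Proceedings of the 4th International Congress of Geometry (Thessaloniki, 1996)}, Giachoudis-Giapoulis, Thessaloniki, 1997, 246--250.

\bibitem{ms} H. Martini and V. Soltan, Combinatorial problems on the illumination of convex bodies, {\it Aequationes Math.} {\bf 57} (1999), 121--152.

\bibitem{schr} O. Schramm, Illuminating sets of constant width, {\it Mathematika} {\bf 35} (1988), 180--189.

\bibitem{we} B. Weissbach, Invariante Beleuchtung konvexer K\"orper, {\it Beitr\"age Algebra Geom.} {\bf 37} (1996), 9--15.

\end{thebibliography}

\end{document}
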